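\documentclass[a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath}

\def\F{\mathbb F}
\def\Z{\mathbb Z}
\def\G{\mathbf G}
\def\g{\mathfrak g}
\def\a{\alpha}
\def\b{\beta}
\def\e{\epsilon}
\def\aut{\mathrm{Aut}}
\def\Ad{\mathrm{Ad}}
\def\la{\langle}
\def\ra{\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{Mixed identities in finite simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A mixed identity of a group is a law with constants. We show that the finite groups without short mixed identities are the almost simple groups of Lie type over large fields which contain no small element. The simple groups among them are those with a simply laced root system, twisted or not, and the Suzuki and Ree groups. A mixed identity is non-singular if it stays nontrivial when its constants are deleted. We prove that the groups $PSp_4(q)$, $q$ odd, satisfy non-singular mixed identities of bounded length. Apart from three families in characteristic $2$ and $3$, which we leave undecided, this happens for large simple groups exactly in types $B_n$, $C_n$, $F_4$, $G_2$ and bounded rank.
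\end{abstract}

\section{Introduction}

By a theorem of Jones \cite{jones} a nontrivial law holds in only finitely many nonabelian finite simple groups. Nikolov \cite[Corollary 8]{nik} extended this to identities on cosets of the socle of an almost simple group. Here we allow arbitrary constants. Let $F_r$ be the free group on $x_1,\ldots,x_r$ and let
\begin{equation}\label{word}
w=c_0x_{i_1}^{\e_1}c_1\cdots x_{i_\ell}^{\e_\ell}c_\ell\in G*F_r,\qquad c_j\in G,\quad \e_j=\pm1 .
\end{equation}
We call $\ell$ the \emph{length} of $w$ and the image of $w$ in $F_r$ its \emph{content}. A constant $c_j$ is \emph{critical} if it stands between two mutually inverse letters. The word is a \emph{mixed identity} of $G$ if all its values in $G$ are $1$, and it is \emph{non-singular} if its content is nontrivial. Write $\mu(G)$ for the least length of a nontrivial mixed identity of $G$, and $\nu(G)$ for the least length of a non-singular one.

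Bradford, Schneider and Thom \cite{BST} proved that $\mu(G)$ is bounded by an absolute constant unless the finite group $G$ is almost simple of Lie type. They began the study of the remaining case with bounds for linear, unitary, symplectic and odd-dimensional orthogonal socles. The problem left by their work is to decide, for all types and all automorphisms, when $\mu(G)$ is large. Our first result answers it.

Let $S=O^{p'}(\G^\sigma)$ be a finite simple group, where $\G$ is a simple algebraic group of adjoint type in characteristic $p$ and $\sigma$ is a Steinberg endomorphism. Let $q$ be the usual parameter of $S$; for the Suzuki and Ree groups the field has $q^2$ elements. Two long root subgroups of $\G$ are \emph{opposite} if they are simultaneously conjugate to a pair $X_\a,X_{-\a}$. An automorphism $s\neq1$ of the algebraic group $\G$ is \emph{small} if no long root subgroup is opposite to its image under $s$. An automorphism of $S$ is small if it is induced by a small automorphism of $\G$.

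\begin{thm}\label{main}
Let $S\leq G\leq\aut(S)$ and put $\mu=\mu(G)$.

(a) If $G$ contains a small element then $\mu\leq40$.

(b) Otherwise $(12\mu)^\mu\geq q$, and $12\mu\geq q$ if $G=S$.

(c) In all cases $\mu$ is bounded above by a function of $q$ alone.
\end{thm}

None of these bounds depends on the rank.

\begin{cor}\label{seq}
A sequence of finite groups $G_i$ satisfies $\mu(G_i)\to\infty$ if and only if almost all $G_i$ are almost simple groups of Lie type without small elements, and their parameters $q_i$ tend to infinity.
\end{cor}

\begin{cor}\label{simple}
A sequence of finite simple groups $S_i$ satisfies $\mu(S_i)\to\infty$ if and only if almost all $S_i$ have one of the types
\[ A_n,\ D_n,\ E_6,\ E_7,\ E_8,\ {}^2A_n,\ {}^2D_n,\ {}^3D_4,\ {}^2E_6,\ {}^2B_2,\ {}^2G_2,\ {}^2F_4 \]
and $q_i\to\infty$.
\end{cor}

The identities which prove Theorem \ref{main}(a) and (c) have trivial content in general. Schneider and Thom \cite{ST} showed that $\nu(\mathrm{Sym}(n))\to\infty$, and the analogous result for the groups $PSL_n(q)$ is in \cite{BST2}. Together with the theorems of Jones and Nikolov this suggests that $\nu(S)\to\infty$ along all finite simple groups. As far as we know that question has remained open. The answer is negative.

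\begin{thm}\label{exist}
Let $\Phi$ be one of $B_n$, $C_n$ $(n\geq2)$, $F_4$, $G_2$. Put $m=3$ if $\Phi=G_2$ and $m=2$ otherwise. There is an integer $\ell(\Phi)$ such that the untwisted simple group of type $\Phi$ over $\F_q$ has a non-singular mixed identity of length at most $\ell(\Phi)$, for all $q$ coprime to $m$.
\end{thm}

No other types occur, and the rank must be bounded.

\begin{thm}\label{converse}
For every $\ell$ there is an integer $n$ with the following property. A nonabelian finite simple group $S$ with $\nu(S)\leq\ell$ either has order at most $n$, or is untwisted of rank at most $n$ and of type $B$, $C$, $F_4$ or $G_2$.
\end{thm}

We do not know whether $\nu$ is bounded on the families $Sp_{2n}(2^f)$ with $n\geq2$ fixed, $F_4(2^f)$ and $G_2(3^f)$. These are the only cases not decided by Theorems \ref{exist} and \ref{converse}.

The lower bounds come from the following result.

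\begin{prop}\label{key}
Let $S\leq G\leq\aut(S)$ and let $w$ be as in (\ref{word}) with $\ell\geq1$. Assume that no conjugate in $G$ of a critical constant is trivial or small. If $q>(12\ell)^\ell$, or if $G=S$ and $q>12\ell$, then $w(S,\ldots,S)\neq\{1\}$.
\end{prop}

A coset identity has no critical constants, so this contains the large field case of \cite[Corollary 8]{nik}. The proof rests on the main idea of Nikolov's argument for that result. A field automorphism turns the word into a polynomial map whose degree may be comparable with $q$. However only $\ell$ powers of the Frobenius map occur, and after a cyclic shift they all avoid a long interval at the top. The degree in each single variable is then small enough for a nonzero polynomial to have a nonzero value. Nikolov applies this in $PSL_2(q)$ and the Suzuki groups. Arbitrary constants preserve no such subgroup, so we apply it in $\G$ itself.

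Several other ingredients are not ours. Small elements, and their role in mixed identities of algebraic groups, go back to Tomanov \cite{tom} and Gordeev \cite{gor}; we prove what we need about them. Stepanov \cite{step} used them to extract root elements from subgroups of Chevalley groups of types $B$, $C$ and $F_4$, and Proposition \ref{generic} below is a version of his theorem which includes $G_2$. The new point in Theorem \ref{exist} is to combine this with the solubility of non-stable $K_1$, due to Bak \cite{bak} and Hazrat and Vavilov \cite{HV}. Lemma \ref{dense} is a rank-free relative of the Schwartz--Zippel estimates in \cite{BGGT}. The proof of Theorem \ref{converse} carries the method of \cite{ST,BST2} over to spaces with a form.

\section{Proofs}

Proposition \ref{key} gives Theorem \ref{main} and its corollaries once the small elements have been located. The proof of Theorem \ref{exist} does not depend on it.

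\subsection{Preliminaries}

Fix a maximal torus $T$ of $\G$, with root system $\Phi$, and a positive system with highest root $\theta$. Let $X_\a=\{x_\a(t)\}$ be the root subgroups and let $U$ be generated by the positive ones. In the simply laced case all roots count as long. Let $\g$ be the Lie algebra, with root vectors $e_\a$, and let $\pi_{\pm}$ be the $T$-equivariant projection of $\g$ onto the root space $\g_{\pm\theta}$. We write $x^y=y^{-1}xy$.

\begin{lem}\label{pairs}
Let $Y=gX_\theta g^{-1}$ with $g\in\G$. Then $Y^u=X_\gamma$ for some $u\in U$ and some long root $\gamma$. The following are equivalent: $Y$ is opposite to $X_\theta$; $\gamma=-\theta$; $\pi_-\Ad(g)\pi_+\neq0$. If they fail then either $\theta+\gamma$ is not a root and $Y$ commutes with $X_\theta$, or $[X_\theta,Y^u]=X_{\theta+\gamma}$ is a long root subgroup commuting with $X_\theta$ and $X_\gamma$.
\end{lem}

\textbf{Proof:} Write $g=unb$ in the Bruhat decomposition and let $\gamma$ be the image of $\theta$ under $n$. Then $\Ad(g)e_\theta$ is a nonzero multiple of $e_\gamma$ plus terms of higher weight. Since $U$ centralizes $X_\theta$, everything follows from the commutator formula. $\square$
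\medskip

Let $\varphi$ be the standard $p$-Frobenius map of $\G$ and put $|\varphi|=p$. There are three exceptions: for $B_2$ and $F_4$ with $p=2$, and $G_2$ with $p=3$, let $\varphi$ be the special endomorphism whose square is the Frobenius map, and put $|\varphi|=\sqrt p$. Let $\Gamma$ be the group of abstract automorphisms of $\G$ generated by $\varphi$ and the algebraic automorphisms. Its elements have the form
\[ \Psi=\mathrm{inn}(a)\,\tau\varphi^n,\qquad a\in\G,\quad n\in\Z, \]
where $\tau$ is a standard graph automorphism. We call $n=n(\Psi)$ the \emph{twist} of $\Psi$. It is additive, and $\Psi$ is a morphism when $n\geq0$.

We may take $\sigma=\tau_0\varphi^e$, so that $q=|\varphi|^e$. By \cite[Theorem 2.5.4]{GLS} restriction maps $C_\Gamma(\sigma)$ onto $\aut(S)$ with kernel $\la\sigma\ra$. Hence an automorphism of $S$ has a twist in $\Z/e\Z$, and a unique lift with twist in $[0,e)$. For $n\geq0$ we have
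\begin{equation}\label{frob}
\tau\varphi^n(x_\a(t))=x_{\a'}(c_\a t^{q_\a}),\qquad c_\a\neq0,\qquad \tfrac12|\varphi|^n\leq q_\a\leq2|\varphi|^n,
\end{equation}
where $\a\mapsto\a'$ is a permutation preserving the positive roots and $q_\a$ is a power of $p$.

\subsection{Proof of Proposition \ref{key}}

Say that a regular function $f$ on $\G$ has \emph{degree} at most $D$ if all the polynomials $t\mapsto f(ax_\a(t)b)$, with $a,b\in\G$ and $\a\in\Phi$, have degree at most $D$. For a function on $\G^r$ we require this in each variable separately. The matrix entries of $\Ad$ have degree at most $3$.

\begin{lem}\label{dense}
A regular function on $\G^r$ which has degree less than $q/2$ and vanishes on $S^r$ is zero.
\end{lem}

\textbf{Proof:} Treating one variable at a time we may assume $r=1$. Let $I$ be the space of such functions and let $A$ be the set of $u\in\G$ such that right translation by $u$ maps $I$ into $I$. Then $A$ is closed under products and contains $S$. It is enough to show that $A=\G$.

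Let $U=U_1\geq U_2\geq\cdots$ be the lower central series of $U$. Each $U_j/U_{j+1}$ is a direct product of root subgroups, which are permuted by $\sigma$. Suppose that $U_{j+1}\subseteq A$, let $\a_1,\ldots,\a_k$ be a cycle of $\sigma$ on the roots of $U_j/U_{j+1}$, and put $u(\mathbf t)=\prod_ix_{\a_i}(t_i)$. By (\ref{frob}) the coset $u(\mathbf t)U_{j+1}$ is fixed by $\sigma$ when
\begin{equation}\label{cycle}
t_{i+1}=c_it_i^{q_i}\qquad(i\in\Z/k\Z),
\end{equation}
where $q_i\geq q/2$. By the Lang--Steinberg theorem such a coset meets $U^\sigma\leq S$, and so $u(\mathbf t)\in A$.

Therefore, for $f\in I$ and $g\in S$, the polynomial $P(\mathbf t)=f(gu(\mathbf t))$ vanishes on all solutions of (\ref{cycle}). Its degree in $t_i$ is less than $q_i$. If we use (\ref{cycle}) to express $t_2,\ldots,t_k$ through $t_1$, distinct monomials of $P$ become nonzero multiples of distinct powers of $t_1$ with exponents less than $q_1\cdots q_k$. The solutions of (\ref{cycle}) give $q_1\cdots q_k$ values of $t_1$. Hence $P=0$, and $u(\mathbf t)\in A$ for every $\mathbf t$.

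It follows by descending induction on $j$ that $U\subseteq A$. The same holds for the opposite unipotent subgroup, and so $A=\G$. $\square$

\begin{lem}\label{pingpong}
Let $\ell\geq1$, let $\Psi_1,\ldots,\Psi_\ell\in\Gamma$ have non-negative twists $n_j$, and define $W:\G^r\to\G$ by
\[ W(\mathbf x)=\Psi_1(x_{i_1})^{\e_1}\cdots\Psi_\ell(x_{i_\ell})^{\e_\ell}. \]
Assume that whenever $i_j=i_{j+1}$, $\e_j=-\e_{j+1}$ and $n_j=n_{j+1}$, the automorphism $\Psi_{j+1}\Psi_j^{-1}$ is neither trivial nor small. Then $\Ad\,W$ is not constant.
\end{lem}

\textbf{Proof:} Write $\Psi_j=\mathrm{inn}(a_j)A_j$ with $A_j=\tau_j\varphi^{n_j}$. Take a regular dominant cocharacter $\lambda$ and put $x_i=g_{i,1}\lambda(t)g_{i,-1}^{-1}$, where the $g_{i,\pm1}\in\G$ are to be chosen. Each $A_j\circ\lambda$ is again regular dominant. So $\Ad(A_j(\lambda(t))^{\e})$ is a Laurent polynomial in $t$ with leading term $t^{d_j}\pi_\e$, where $d_j>0$. The maps $\pi_\pm$ have rank one. Hence the coefficient of $t^{d_1+\cdots+d_\ell}$ in $\Ad\,W$ is nonzero provided that for all $j<\ell$
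\begin{equation}\label{junction}
\pi_{\e_j}\Ad(h_j)\pi_{\e_{j+1}}\neq0,\quad\text{where}\quad h_j=A_j(g_{i_j,-\e_j})^{-1}a_j^{-1}a_{j+1}A_{j+1}(g_{i_{j+1},\e_{j+1}}).
\end{equation}
These are open conditions on the irreducible variety $\G^{2r}$, so it suffices to satisfy each of them separately.

If the two elements $g_{i,\e}$ in $h_j$ have different indices then $h_j$ takes every value in $\G$, and (\ref{junction}) can be satisfied. Otherwise they are a single element $g$, and $i_j=i_{j+1}$, $\e_j=-\e_{j+1}$. If $n_j\neq n_{j+1}$ then one of $A_{j+1}A_j^{-1}$ and $A_jA_{j+1}^{-1}$ is a Steinberg endomorphism, and $h_j$ again takes every value by the Lang--Steinberg theorem.

Finally let $n_j=n_{j+1}$. Put $X=X_{\e_{j+1}\theta}$. Graph automorphisms preserve $X$, so $X'=A_j^{-1}(X)=A_{j+1}^{-1}(X)$. By Lemma \ref{pairs}, condition (\ref{junction}) says that $h_jXh_j^{-1}$ is opposite to $X$. Conjugating by $a_jA_j(g)$, this means that $Y=\Psi_j(gX'g^{-1})$ is opposite to $\Psi_{j+1}\Psi_j^{-1}(Y)$. As $g$ varies $Y$ runs over all long root subgroups, so the hypothesis provides a suitable $g$. $\square$
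\medskip

\textbf{Proof of Proposition \ref{key}.} Suppose that $w$ vanishes on $S^r$ and put $b_j=c_0\cdots c_{j-1}$. Setting all $x_i=1$ gives $c_0\cdots c_\ell=1$. Hence
\[ b_1(x_{i_1})^{\e_1}\cdots b_\ell(x_{i_\ell})^{\e_\ell}=1\qquad\text{for all }\mathbf x\in S^r. \]
The twists of $b_1,\ldots,b_\ell$ are at most $\ell$ points of the circle $\Z/e\Z$, so they leave a gap of length at least $e/\ell$. Let $b_k$ have its twist at the upper end of this gap, and replace every $x_i$ by $b_k^{-1}(x_i)$. The automorphisms $b_jb_k^{-1}$ now have lifts $\Psi_j\in\Gamma$ with
\[ 0\leq n(\Psi_j)\leq e-e/\ell . \]

The corresponding morphism $W$ is trivial on $S^r$. By (\ref{frob}) the entries of $\Ad\,W$ have degree at most $6\ell q^{1-1/\ell}$, which is less than $q/2$ if $q>(12\ell)^\ell$. If $G=S$ then all twists are zero and the degree is at most $6\ell$. In both cases Lemma \ref{dense} shows that $\Ad\,W$ is constant. But $\Psi_{j+1}\Psi_j^{-1}$ induces $b_jc_jb_j^{-1}$ on $S$, so the hypothesis of Lemma \ref{pingpong} holds. This is a contradiction. $\square$

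\subsection{Proofs of Theorem \ref{main} and Corollaries \ref{seq} and \ref{simple}}

Let $\Sigma\subseteq\G$ consist of $1$ and the small elements. By Lemma \ref{pairs}
\begin{equation}\label{sigma}
s\in\Sigma\iff\pi_-\Ad(s^g)\pi_+=0\quad\text{for all }g\in\G .
\end{equation}
So $\Sigma$ is invariant under conjugation and is defined by polynomial equations over $\Z$.

\begin{lem}\label{nosmall}
If $\Phi$ is simply laced, or $S$ is a Suzuki or Ree group, then $\G^\sigma$ has no small element.
\end{lem}

\textbf{Proof:} Let $\a$ be a long root. Any two distinct root subgroups of $\la X_\a,X_{-\a}\ra$ are opposite. So an element of $\Sigma$ which normalizes this group normalizes all its root subgroups, and hence centralizes it. Thus $\Sigma$ contains no nontrivial long root element, and every long root is trivial on $\Sigma\cap T$. In the cases considered the long roots span a sublattice of the root lattice whose index is $1$ or a power of $p$. Hence $\Sigma\cap T=\{1\}$. The closure of a conjugacy class contains its semisimple parts, so $\Sigma$ consists of unipotent elements.

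Suppose that $1\neq s\in\Sigma\cap\G^\sigma$. We may assume that $s=\prod_{\a>0}x_\a(t_\a)\in U^\sigma$. Let $C$ be the cone spanned by the roots with $t_\a\neq0$, and let $\gamma$ be a root on an extreme ray of $C$. Some cocharacter is zero on $\gamma$ and positive on the other roots in $C$. Conjugating by it and taking the limit gives $x_\gamma(t_\gamma)\in\Sigma$. So $\gamma$ is short, which settles the simply laced case.

In general $C$ is the least cone such that $s\in\la X_\a\mid\a\in C\ra$. It is therefore preserved by the linear map induced by $\sigma$. For the Suzuki and Ree groups this map interchanges the rays through long and short roots. So $C$ also has a long extreme root, a contradiction. $\square$

\begin{lem}\label{small}
If $S$ is untwisted of type $B_n$, $C_n$ $(n\geq2)$, $F_4$ or $G_2$ then $S$ has a small element.
\end{lem}

\textbf{Proof:} Let $m$ be as in Theorem \ref{exist} and let $\zeta$ be a primitive $m$-th root of unity. There is an element $s\in T(\Z[\zeta])$ of order $m$ on which all long roots are trivial. We take $\mathrm{diag}(-1,\ldots,-1,1)$ for $B_n$, the element acting as $-1$ on a hyperbolic plane and as $1$ on its complement for $C_n$, an involution with centralizer $B_4$ for $F_4$, and a generator of the centre of $SL_3$ for $G_2$. We show first that $s$ is small over $\mathbb C$.

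Let $m=2$ and suppose that $Y$ is opposite to $Y^s$. Then $s$ acts as an involution on the Lie algebra $\mathfrak{sl}_2$ of $\la Y,Y^s\ra$. So it negates a nonzero nilpotent element $v$ of this algebra, which is a long root vector of $\g$. Now $s$ lies in a maximal torus $T'$ of the parabolic subgroup stabilizing $\mathbb Cv$, and a long root of $T'$ takes the value $-1$ at $s$. This is impossible because $T$ and $T'$ are conjugate in $C_\G(s)$.

For $G_2$ let $V$ be the $7$-dimensional module, with its bilinear form and cross product. The long root vectors in $\g\subset\Lambda^2V$ correspond to planes $\Pi$ on which the form and the product both vanish. Two long root subgroups are opposite exactly when the form pairs their planes non-degenerately. Let $i$ span the fixed space of $SL_3$. The three-dimensional algebra $\mathrm{End}_{SL_3}(V)$ contains $s$ and is spanned by $1$, $v\mapsto(v,i)i$ and $v\mapsto i\times v$. For $v,v'\in\Pi$ we have $(v,v')=0$ and $(i\times v,v')=(i,v\times v')=0$. Hence the pairing $(sv,v')$ on $\Pi$ has rank at most one, and $s$ is small.

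By (\ref{sigma}) the reduction of $s$ modulo any prime lies in $\Sigma$. If $p\neq m$ it is nontrivial and its class meets $S$. This is clear for $C_n$ and $F_4$. For $B_n$ take the negative of a reflection with suitable spinor norm. For $G_2$ the class is $\sigma$-stable, since $s$ is conjugate to $s^{-1}$, and the Lang--Steinberg theorem applies.

If $p=m$ choose a short root $\b$ with $\b(s)\neq1$. The element $sx_\b(1)$ is conjugate to $s$ over $\mathbb C$, and it reduces to $x_\b(1)\in S$ modulo $1-\zeta$. $\square$
\medskip

\textbf{Proof of Theorem \ref{main}.} Part (b) is Proposition \ref{key}, applied to a shortest identity. If $S$ is a Suzuki or Ree group then the elements of $G$ with twist zero lie in $S$, so $G$ has no small element, and $|G|$ is bounded in terms of $q$. In all other cases choose $1\neq a\in X_\theta^\sigma$. For $x\in G$ the automorphism $x^2$ preserves root lengths, so $u=a^{x^2}$ lies in a $\sigma$-stable long root subgroup $Y$.

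If $s\in G$ is small then $[[u,u^s],u]=1$ by Lemma \ref{pairs}. This identity has length at most $40$. It is nontrivial because $\la u\ra$ and $\la u^s\ra$ generate their free product in $G*\la x\ra$. This proves (a).

For (c), either $Y$ is not opposite to $X_\theta$ and $[a,u]^p=1$, or $a$ and $u$ lie in the group $\la X_\theta,Y\ra^\sigma$ of order $q^3-q$. Hence $[a,u]^{q^3-q}$ is a mixed identity, and it is nontrivial for the same reason. $\square$
\medskip

Corollary \ref{seq} follows from Theorem \ref{main} and the theorem of \cite{BST} quoted in the introduction. Corollary \ref{simple} then follows from Lemmas \ref{nosmall} and \ref{small}.

\subsection{Proof of Theorem \ref{exist}}

In this subsection $\Phi$ and $m$ are as in Theorem \ref{exist}, and $\G$ is the adjoint Chevalley group scheme of type $\Phi$. For a commutative ring $R$ let $E(R)\leq\G(R)$ be generated by all the $x_\a(f)$ with $f\in R$. We will use three known results.

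\begin{enumerate}
\item If $R$ is a finitely generated algebra over a field then $E(R)$ is normal in $\G(R)$ and the quotient is nilpotent-by-abelian \cite{HV}.
\item In characteristic different from $m$ the $\G$-module $\g$ is irreducible \cite{hiss}.
\item The fixed space of the unipotent radical of a parabolic subgroup on an irreducible $\G$-module is irreducible for the Levi factor \cite{smith}.
\end{enumerate}

Let $K$ be an infinite field of characteristic different from $m$, in which every element is a difference of two squares. Note that $E(K)$ is Zariski dense in $\G$.

\begin{lem}\label{level}
Let $R$ be a commutative $K$-algebra and let $E(K)\leq N\leq\G(R)$. Then $\Lambda=\{f\in R\mid x_\a(f)\in N\}$ does not depend on $\a$, it is a subalgebra of $R$, and $N\cap U(R)=U(\Lambda)$.
\end{lem}

\textbf{Proof:} Denote the set by $\Lambda_\a$. Conjugation by $E(K)$ shows that it depends only on the length of $\a$ and is closed under multiplication by squares from $K$. So it is a $K$-subspace.

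Order the positive roots $\b_1,\b_2,\ldots$ by height and put $V_j=\prod_{i\geq j}X_{\b_i}(R)$. Let $u\in N\cap U(R)$ and let $x_\b(f)$ be its first nontrivial factor. Suppose that $\b$ precedes $\b_j$ and that $N$ contains an element $v\equiv x_\b(cf)$ modulo $V_j$, with $c\in K^*$. There is $t\in T\cap E(K)$ with $\b_j(t)=1\neq\b(t)$. Since $V_j/V_{j+1}$ is central in $U(R)/V_{j+1}$, we have
\[ tvt^{-1}v^{-1}\equiv x_\b((\b(t)-1)cf)\pmod{V_{j+1}}. \]
By induction on $j$ we get $f\in\Lambda_\b$. Removing this factor from $u$ and repeating, we see that all factors of $u$ lie in $N$. The same holds for every positive system.

Write $\Lambda_l$ and $\Lambda_s$ for the sets belonging to long and short roots. Apply the last paragraph to commutators of root elements. A short and a long root whose sum is a root have structure constant $\pm1$, so $\Lambda_s\Lambda_l\subseteq\Lambda_s$. Two short roots whose sum is a long root have structure constant $\pm m$, so $\Lambda_s\Lambda_s\subseteq\Lambda_l$. Both sets contain $1$. Hence they are equal and closed under multiplication. $\square$

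\begin{prop}\label{generic}
Suppose that $E(K)$ contains a small element $s$. Let $R=K[\G]$, let $x\in\G(R)$ be the generic point, and let $N$ be the normal closure of $E(K)$ in $\la E(K),x\ra$. Then $E(R)\leq N$.
\end{prop}

\textbf{Proof:} We regard elements of $\G(R)$ as morphisms $\G\to\G$, so that $x$ is the identity map. Let $\Lambda$ be given by Lemma \ref{level}. We have to show that $\Lambda=R$.
\medskip

\textbf{Step 1: Some $f\in\Lambda$ has nonzero differential.}

Put $a=x_\theta(1)$ and $b=a^{s^x}\in N$. For every $g\in\G(\bar K)$ the element $b(g)$ lies in a long root subgroup which is not opposite to $X_\theta$. Put $y=b$ if $b$ commutes with $a$, and $y=[a,b]$ otherwise. By Lemma \ref{pairs} all values of $y$ commute with $a$. They therefore lie in the parabolic subgroup $P=N_\G(X_\theta)$. Also
\begin{equation}\label{equiv}
y(gc)=y(g)^c\qquad\text{whenever $c$ centralizes $X_\theta$}.
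\end{equation}

There is a point $g_0$ with $y(g_0)\notin X_\theta$. In the first case this holds because the conjugates of $s$ generate $\G(\bar K)$, and so do not all normalize $X_\theta$. In the second case any $g_0$ with $y(g_0)\neq1$ will do. By Lemma \ref{pairs} and (\ref{equiv}) we may assume that $y_0=y(g_0)$ is a nontrivial element of $X_\gamma$, where $\gamma\neq\theta$ is long and $(\gamma,\theta)\geq0$.

We claim that there is a root $\delta\perp\theta$ with
\[ \xi:=\Ad(y_0)e_\delta-e_\delta\notin\g_\theta . \]
If $\gamma\perp\theta$ take $\delta=-\gamma$; then $\xi$ has a nonzero component in $\g_\gamma$. Otherwise note that the roots orthogonal to $\theta$ span $\theta^\perp$, as $\Phi$ is not of type $A$. Choose one with $(\delta,\gamma)<0$. Since $\gamma$ is long the structure constant for $\gamma,\delta$ is $\pm1$. So $\xi$ has a nonzero component in $\g_{\gamma+\delta}$, and $\gamma+\delta\neq\theta$.

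Let $U_P$ be the unipotent radical of $P$. By (2) and (3) above its fixed space on $\g$ is $\g_\theta$. As $U_P(K)$ is dense in $U_P$, there is $u\in U_P(K)$ with $\Ad(u)\xi\neq\xi$. By (\ref{equiv}) we have $y(g_0x_\delta(t))=z(t)y_0$, where the curve $z(t)=x_\delta(-t)y_0x_\delta(t)y_0^{-1}$ has tangent vector $\xi$ at $t=0$. Hence the morphism $u^y$ has nonzero differential at $g_0$. On the other hand $u^y\in N\cap U(R)=U(\Lambda)$. One of its coordinates is the required $f$.
\medskip

\textbf{Step 2: $\Lambda=R$.}

Left or right translation by $c\in E(K)$ is an automorphism of $R$. The induced automorphism of $\G(R)$ fixes $E(K)$ and sends $x$ to $cx$ or $xc$, so it preserves $N$. Hence $\Lambda$ is invariant under these translations.

The right translates of $f$ by $E(K)$ span a finite-dimensional space $V\subseteq\Lambda$. By density $V$ is a $\G$-module, and the evaluations at points of $E(K)$ span $V^*$. So the matrix coefficients of the representation $\rho$ on $V$ are linear combinations of left translates of elements of $V$. They all lie in $\Lambda$, and $f$ is one of them. In particular $d\rho\neq0$.

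Since $\g$ is irreducible and $\G(\bar K)$ is simple, $\rho$ is injective on the Lie algebra and on points. Therefore $\rho:\G\to SL(V)$ is a closed immersion, and its matrix coefficients generate $R$. $\square$
\medskip

\textbf{Proof of Theorem \ref{exist}.} Suppose that $\nu(S_i)\to\infty$, where $S_i=E(\F_{q_i})$ and the $q_i$ are coprime to $m$. Then $q_i\to\infty$. A non-principal ultraproduct $K$ of the fields $\F_{q_i}$ satisfies our assumptions. By the Bruhat decomposition every element of $S_i$ is a product of boundedly many root elements, so the ultraproduct of the $S_i$ is $E(K)$. It contains a small element by Lemma \ref{small} and (\ref{sigma}).

Let $R_2=R\otimes_KR=K[\G\times\G]$, with generic points $x_1,x_2\in\G(R_2)$. Let $N_2$ be the normal closure of $E(K)$ in $\la E(K),x_1,x_2\ra$. By Proposition \ref{generic} the subalgebra attached to $N_2$ by Lemma \ref{level} contains $R\otimes1$ and $1\otimes R$. Hence $E(R_2)\leq N_2$.

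By (1) above $\G(R_2)/E(R_2)$ is soluble. So there is a nontrivial word $u\in F_2$, in a suitable term of the derived series, with $u(x_1,x_2)\in N_2$. Every element of $N_2$ has the form $v(x_1,x_2)$ for a word $v\in E(K)*F_2$ with trivial content. We obtain a word $uv^{-1}$ with content $u$ which vanishes at the generic pair, and hence at every pair in $E(K)$. By \L o\'s's theorem infinitely many $S_i$ satisfy a mixed identity with the same length and content. This contradiction completes the proof. $\square$

\subsection{Proof of Theorem \ref{converse}}

Let $\Omega$ be one of the quasisimple linear, symplectic, unitary or orthogonal groups, acting on the right on its natural module $V$ of dimension $n$ over $\F$. Outside the linear case we may assume that the underlying sesquilinear form is non-degenerate. For $c\in\Omega$ put $\|c\|=\min_{\lambda\in\F}\mathrm{rank}(c-\lambda)$. This function is subadditive and invariant under conjugation and inversion.

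\begin{lem}\label{traj}
Let $d\geq1$ and $M=6\ell d+10$, and assume $n\geq M$. Let $w\in\Omega*F_r$ be written as in (\ref{word}), with between $1$ and $\ell$ letters, and suppose that every critical constant satisfies $\|c\|\geq M$. Then $\|w(\mathbf x)\|\geq d$ for some $\mathbf x\in\Omega^r$.
\end{lem}

\textbf{Proof:} We may assume that $w$ has exactly $\ell$ letters and, after conjugation, that $c_0=1$. We construct the $x_i$ as partial isometries, by building in turn $d$ sequences of vectors
\[ u_1,\ v_1,\ u_2,\ v_2,\ \ldots,\ u_\ell,\ v_\ell,\ u_{\ell+1},\qquad v_j=u_jx_{i_j}^{\e_j},\quad u_{j+1}=v_jc_j. \]
At each moment let $W$ be the span of all vectors chosen so far. Its dimension is at most $k=3\ell d$. Each sequence starts with any $u_1\notin W$.

Suppose that $u_j$ has been chosen and lies outside the current domain of $x_{i_j}^{\e_j}$. Extending this map isometrically by $u_j\mapsto v$ imposes at most $k$ independent affine conditions on $v$. In the unitary and orthogonal cases it also prescribes the value of the form at $v$. The direction of the affine subspace contains a hyperbolic plane, since $n\geq2k+10$, and on each translate of this plane the form takes every value. So there are always at least $|\F|^{n-k-2}$ candidates for $v$.

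We discard those with $v\in W$ or $vc_j\in W$. If $c_j$ is critical we also discard those with $v(c_j-\lambda)\in W$ for some $\lambda\in\F$. This removes at most
\[ 2|\F|^k+|\F|^{n-M+k+1}<|\F|^{n-k-2} \]
vectors, and we let $v_j$ be any remaining candidate. The domain of the next letter lies in $W$, or in $W+\la v_j\ra$ if $c_j$ is critical. So it does not contain $u_{j+1}$, and the construction continues.

By Witt's theorem each $x_i$ extends to an isometry of $V$. The orthogonal complement of its domain contains a non-degenerate subspace of dimension at least $10$. Using the isometries of this subspace we can choose the extension in $\Omega$. In the linear case we simply adjust the determinant. The $2d$ first and last vectors of our sequences are linearly independent, and $w(\mathbf x)$ maps each first vector to the corresponding last one. Hence $\|w(\mathbf x)\|\geq d$. $\square$
\medskip

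\textbf{Proof of Theorem \ref{converse}.} Let $w$ be a non-singular mixed identity of $S$ of length at most $\ell$. If $S=\mathrm{Alt}(n)$ then substituting $x_i^2$ for $x_i$ shows that $\nu(\mathrm{Sym}(n))\leq2\ell$. So $n$ is bounded in terms of $\ell$, by \cite{ST}.

Suppose that $S=\Omega/Z(\Omega)$ is classical, and lift the constants to obtain $w_0\in\Omega*F_r$. Define
\[ d_0=1,\qquad M_j=6\ell d_j+10,\qquad d_{j+1}=d_j+M_j, \]
and assume that $n\geq M_\ell$. All values of $w_0$ have norm less than $d_0$. Suppose that $w_j$ has the same content as $w$ and that all its values have norm less than $d_j$. Its length is positive, so by Lemma \ref{traj} it has a critical constant $c$ with $\|c\|<M_j$. Delete $c$ together with the two adjacent letters. The resulting word $w_{j+1}$ is shorter and has the same content, and its values have norm less than $d_{j+1}$. This can be repeated $\ell$ times, which is absurd. Hence $n<M_\ell$.

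By the classification of finite simple groups it remains to consider groups of Lie type whose rank is bounded in terms of $\ell$. If $S$ is not untwisted of type $B$, $C$, $F_4$ or $G_2$, then Lemma \ref{nosmall} and Theorem \ref{main}(b) give $q\leq12\ell$. So $|S|$ is bounded in terms of $\ell$. $\square$

\end{document}
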